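\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

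\begin{document}

\title[Branching under the principal $SL(2,\R)$-subgroup]
{Branching of unitary representations of split simple Lie groups under the principal $SL(2,\R)$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose every irreducible unitary representation of a split real simple Lie group of rank at least two under the principal $SL(2,\R)$-subgroup. This includes the metaplectic representation of $Sp(n,\R)$ for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a unitary representation of a semisimple Lie group $G$ is how it decomposes under a given subgroup. When $G$ is split and simple there is a distinguished choice, the principal $SL(2,\R)$-subgroup of Kostant \cite{Ko}. Zhang \cite{Zh} found the decomposition for the metaplectic representation of $Sp(2,\R)$. He left open the case of $Sp(n,\R)$, $n\ge3$, and asked about the minimal representations of other split groups, in particular $SL(3,\R)$ and $G_2$. We solve the problem for all split simple groups of rank at least two, with any center, and for all their irreducible unitary representations.

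The restriction of a nontrivial irreducible unitary representation turns out to be the regular representation with the given central character. Thus the whole tempered spectrum appears, with infinite multiplicity. There are exactly two families of exceptions: the small representations of $SL(3,\R)$ and its double cover, and the highest and lowest weight representations of the coverings of $Sp(2,\R)$. We determine their multiplicities as well. The result is Theorem \ref{main}, and the metaplectic case is Corollary \ref{meta}.

In \cite{Zh} the Casimir operator is a Jacobi matrix and is diagonalized by orthogonal polynomials. This is not available when the multiplicities are infinite. For the continuous spectrum we integrate matrix coefficients over the unipotent subgroup of $SL(2,\R)$ and analyze the result by the Stone--von Neumann theorem. For the discrete spectrum we translate a vector to infinity along a suitable long coroot, so that its matrix coefficient concentrates on a small subgroup of $SL(2,\R)$. The exceptions require direct computations.

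We mention some related results and the origin of the methods. Discrete series with admissible restriction to an $SL(2,\R)$-subgroup are classified in \cite{DGV}. Harris, He and \'Olafsson \cite{HHO} relate wave front sets to the asymptotic support of a restriction, and Kitagawa \cite{Ki} characterizes the restrictions with uniformly bounded multiplicities. These two results do not decide which individual representations occur in our situation, or how often. Describing a continuous spectrum by constant terms goes back to Harish-Chandra. Our concentration argument is an elementary relative of the microlocal methods of Nelson and Venkatesh \cite{NV}. Lemma \ref{rank} and the proof of Proposition \ref{decay} follow ideas of Howe \cite{Ho,HT}. For highest weight representations we combine expansion in normal directions \cite{JV} with restriction to a totally real submanifold \cite{Re}.

Section 2 collects the known facts that we use. Section 3 describes the position of the principal subgroup in $G$ and proves two estimates for matrix coefficients. The decomposition is stated and proved in Section 4.

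\section{Preliminaries}

Throughout, $\fg$ is a split real simple Lie algebra of rank at least two and $G$ is the simply connected group with Lie algebra $\fg$. We fix a nontrivial irreducible unitary representation $(\pi,\cH)$ of $G$. Smooth vectors are $G$-smooth vectors. By the Mautner phenomenon \cite{Mo}, a vector fixed by a nontrivial unipotent one-parameter subgroup of a connected simple Lie group is fixed by the whole group.

\subsection{Unitary representations of the universal cover of $SL(2,\R)$}\label{sl2}

Let $G_0$ be the universal cover of $SL(2,\R)$, let $Z$ be its center, and let $\{h,e,f\}$ be the standard basis of its Lie algebra $\fg_0$. Put
$$A=\{a_s=\exp sh\},\quad N=\{n_u=\exp ue\},\quad N^-=\exp\R f,\quad K_0=\exp\R(e-f).$$
Let $\{H,E^+,E^-\}$ be a standard basis of $\fg_0^{\C}$ with $iH$ tangent to $K_0$ and $\overline{E^+}=E^-$. \emph{Weights} are eigenvalues of $H$. The center acts by a character $\chi$ exactly when the weights lie in one coset $\kappa+2\Z$. We write $L^2(G_0,\kappa)=\Ind_Z^{G_0}\chi$.

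Let $\sigma_{i\lambda,\kappa}$ be the principal series induced from the character $za_sn\mapsto\chi(z)e^{i\lambda s}$ of $ZAN$. Let $\sigma_\nu$ be the discrete series of lowest weight $\nu$ if $\nu>1$, and of highest weight $\nu$ if $\nu<-1$. The Plancherel theorem \cite{Pu} gives
\begin{equation}\label{planch}
L^2(G_0,\kappa)\cong\infty\int_0^\infty\sigma_{i\lambda,\kappa}\,d\lambda\ \oplus\bigoplus_{\nu\in\kappa+2\Z,\ |\nu|>1}\infty\,\sigma_\nu .
\end{equation}
We also use the following standard facts, where $\nu\in\kappa+2\Z$ and $|\nu|>1$.

\begin{enumerate}
\item[(a)] The representation induced from a weight $\mu$ of $K_0$ is the sum of $\int_0^\infty\sigma_{i\lambda,\mu}\,d\lambda$ and of those $\sigma_\nu$ which have the weight $\mu$, each once.
\item[(b)] If $\psi$ is a nontrivial unitary character of $N^-$, then $\Ind_{ZN^-}^{G_0}(\chi\otimes\psi)$ contains all $\sigma_\nu$ with $\nu>1$ or all $\sigma_\nu$ with $\nu<-1$. Replacing $\psi$ by $\bar\psi$ exchanges the two alternatives.
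\item[(c)] The point $\sigma_\nu$ is isolated in the support of $L^2(G_0,\kappa)$. Hence some $p_\nu\in C^*(G_0)$ acts in $\sigma_\nu$ as the projection onto the line of weight $\nu$, and as zero in the rest of that support. This projection is given by integration over $G_0/Z$ against a multiple of $\overline{c_\nu}$, where $c_\nu$ is the diagonal coefficient of the vector of weight $\nu$. One has $|c_\nu(a_s)|=(\cosh s)^{-|\nu|}$.
\end{enumerate}

\subsection{Heisenberg subalgebras}

Let $T\in\fg$ be a root vector and put $c=-i\pi(T)$. This self-adjoint operator is injective. Let $\cD$ be the space of smooth vectors whose spectrum with respect to $c$ is a compact subset of $\R\setminus\{0\}$. For $\phi\in C_c^\infty(\R)$ and $X\in\fg$, the operator $\pi(X)\phi(c)$ is a finite linear combination of the operators $\phi^{(k)}(c)\pi((\ad T)^kX)$. It follows that $\phi(c)$ preserves smooth vectors, that $\cD$ is dense and $\fg$-stable, and that $\pi(T)$ is bijective on $\cD$.

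Suppose that $X_1,\dots,X_r,Y_1,\dots,Y_r,T$ span a Heisenberg subalgebra, with $[X_i,Y_j]=\delta_{ij}T$. Put
$$(v,w)_X=\int_{\R^r}\langle\pi(\exp u\cdot X)v,w\rangle\,du,\qquad v,w\in\cD .$$

\begin{lemma}\label{heis}
\begin{enumerate}
\item The form $(\cdot,\cdot)_X$ is positive semidefinite. Let $\cK$ be the associated Hilbert space. Then $c$ acts on $\cK$ as an injective self-adjoint operator, and $\cH\cong L^2(\R^r;\cK)$ with
$$\pi(X_j)=iy_j,\qquad\pi(Y_j)=-c\,\partial/\partial y_j,\qquad\pi(T)=ic.$$
\item If $0\ne v\in\cD$, then $\pi(\exp\eta\cdot Y)v$ has nonzero image in $\cK$ for some $\eta\in\R^r$.
\item Let $g\in G$ normalize $\R T$ and the span of the $X_j$, with determinant $\delta(g)$ on this span. Then $\rho(g)=|\delta(g)|^{-1/2}\pi(g)$ induces a unitary operator on $\cK$, depending continuously on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Stone--von Neumann theorem gives a realization as in (1), for some Hilbert space $\cK$ with an injective operator $c$. The operators $y_j$ and $\partial/\partial y_j=-c^{-1}\pi(Y_j)$ preserve $\cD$. So $\cD$ consists of $\cK$-valued Schwartz functions, and $(v,w)_X=\langle v(0),w(0)\rangle_{\cK}$ when $du$ is suitably normalized.

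The operator $\pi(\exp\eta\cdot Y)$ is translation by $c\eta$. If $q$ is a projection of $\cK$ commuting with $c$, Fubini's theorem gives
$$\int_{\R^r}\big\|q\,(\pi(\exp\eta\cdot Y)v)(0)\big\|^2d\eta=\big\||c|^{-r/2}qv\big\|^2 .$$
Taking $q=1$ proves (2). Next take for $q$ the projection onto the orthogonal complement of $\{v(0):v\in\cD\}$. Then $qv=0$ for all $v\in\cD$, so $q=0$. This identifies $\cK$ and proves (1). Part (3) follows by a change of variables in the integral; continuity holds because $\pi(g)v$ varies continuously in the Schwartz space.
\end{proof}

\subsection{The groups $SL(3,\R)$ and $Sp(2,\R)$}\label{ranktwo}

Let $\fg=\fsl(3,\R)$, so that the maximal compact subgroup of $G$ is $SU(2)$. By the classification of the unitary dual \cite{Si,Vo,Hu}, either $\pi$ is unitarily induced from an irreducible unitary representation of the Levi factor of a maximal parabolic subgroup, or $\pi$ is Torasso's representation \cite{To,RS}. We call $\pi$ \emph{small} if it is induced from a character or is Torasso's representation. Its $SU(2)$-types then have the spins $j_0,j_0+2,j_0+4,\dots$, each once. Here $j_0=\frac12$ for Torasso's representation. For the representation on homogeneous functions on $\R^3\setminus\{0\}$ of parity $\eps\in\{0,1\}$, we have $j_0=\eps$.

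Now let $\fg=\fsp(2,\R)$. As in \cite{Zh} we write elements of $Sp(2,\R)$ as $g=\left[\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right]$. They act on the Siegel disc of symmetric $2\times2$ matrices by $gz=(az+b)J(g,z)^{-1}$, where $J(g,z)=\bar bz+\bar a$. Let $\tau_l$ be the irreducible representation of the universal cover of $GL(2,\C)$ with highest weight $l=(l_1,l_2)$. Then $G$ acts on $\tau_l$-valued holomorphic functions by
$$\pi_l(g^{-1})F(z)=\tau_l(J(g,z))^{-1}F(gz).$$
Let $\cP_l$ be the $\fg$-module of polynomials, and $V_l$ the irreducible submodule generated by the constants. We use the following results of \cite{KV,EHW}.

The module $V_l$ is nontrivial and unitary exactly when
$$l_1-l_2\in\{0,1\},\ l_2\ge\tfrac12,\qquad\text{or}\qquad l_1-l_2\in\{2,3,\dots\},\ l_2\ge1 .$$
We denote its completion by $L(l)$. These are the unitary highest weight representations. Away from the endpoints, $V_l=\cP_l$ is a generalized Verma module. The endpoints $L(\frac12,\frac12)=\Lambda^+$ and $L(\frac32,\frac12)=\Lambda^-$ are the even and odd parts of the metaplectic representation $\Lambda$. We call these two and their duals \emph{metaplectic}. The remaining endpoints occur in the Fock model of $\Lambda\otimes\Lambda$:
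\begin{equation}\label{ladder}
V_{(m+1,1)}\cong\{F\in\C[u_1,u_2,v_1,v_2]:\deg_uF-\deg_vF=m\},\qquad m\ge2 .
\end{equation}
Here $k\in U(2)$ acts by $(\det k)^{-1}F(k^{-1}u,k^{-1}v)$, and the root vectors which raise the degree act as multiplication by multiples of $u_iv_j+u_jv_i$.

Take the simple roots $\eps_1-\eps_2$ and $2\eps_2$ for a split Cartan subalgebra, and put
$$\fv=\fg_{2\eps_1}+\fg_{\eps_1-\eps_2}+\fg_{-2\eps_2}.$$
This is the abelian nilradical of a Siegel parabolic subalgebra. We identify $\fv^*$ with the real matrices $\left[\begin{smallmatrix}c&x\\x&y\end{smallmatrix}\right]$, where $c,x,y$ correspond to the three summands in this order. The spectral measure of $\pi$ on $\fv^*$ is quasi-invariant under $GL^+(2,\R)$ and does not charge $\{c=0\}$.

\begin{lemma}\label{rank}
If the spectral measure is carried by the positive semidefinite matrices, or by the negative semidefinite ones, then $\pi$ or its dual is some $L(l)$. If $\pi$ is not metaplectic, the spectral measure is absolutely continuous.
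\end{lemma}

\begin{proof}
In the first case $-i\pi(T)$ has a fixed sign for $T\in\fg_{2\eps_1}$. The average of $T$ over $U(2)$ has the same property and is a nonzero central element of $\fk=\mathfrak u(2)$. So $\pi$ is a highest or lowest weight representation.

Let $\cH_+$ and $\cH_-$ be the spectral subspaces of the two orbits of rank one. They are invariant under the connected Siegel parabolic subgroup. Consider the Jacobi group generated by the Heisenberg group with center $\exp\fg_{2\eps_1}$ and the $SL(2)$ of the root $2\eps_2$. The restriction of $\pi$ to it has the form $\int\omega_c\otimes\tau_c$, where $\omega_c$ is the Schr\"odinger--Weil representation and $\tau_c$ is a representation of the covering of $SL(2,\R)$. The generator of $\fg_{-2\eps_2}$ acts in $\tau_c$ by $i(y-x^2/c)$. By the Mautner phenomenon, $\cH_\pm$ is the part where $\pm c>0$ and $\tau_c$ is trivial. So $\cH_\pm$ is also invariant under the Jacobi group, and hence under $G$.

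If $\cH_\pm\neq0$, then $\cH_\pm=\cH$. So $\pi$ or its dual is some $L(l)$, and it is annihilated by the determinant in $U(\fv)$. The annihilator is stable under the complex adjoint group, so the determinant of the degree-raising root vectors also acts by zero. This element is injective on a generalized Verma module and on \eqref{ladder}. Hence $\pi$ is metaplectic. In all other cases the measure is carried by the open orbits, and so is absolutely continuous.
\end{proof}

\section{The homomorphism $\iota:G_0\to G$ and matrix coefficients on $G_0$}

\subsection{The homomorphism $\iota$}

We identify $\{h,e,f\}$ with a principal triple in $\fg$, and let $\iota:G_0\to G$ be the resulting homomorphism. For a suitable split Cartan subalgebra and positive system, $\alpha(h)=2$ for every simple root $\alpha$. Moreover $e$ and $f$ are sums of nonzero root vectors, one for each simple root and each negative simple root, respectively. Any two principal triples are conjugate under an automorphism of $\fg$.

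The eigenvalues of $\ad h$ are even, so $\iota(Z)$ is central in $G$. Thus $Z$ acts in $\pi$ by a character $\chi$, and the weights of $\pi$ lie in one coset $\kappa+2\Z$. We write $\pi(x)$ for $\pi(\iota(x))$.

Let $\theta$ be the highest root, and let $\gamma$ be a positive long root which is not simple. (If there is only one root length, all roots are long.) The coroot $\gamma^\vee$ defines a grading $\fg=\fg^{-2}+\dots+\fg^2$ with $\fg^{\pm2}=\fg_{\pm\gamma}$, and $\fg^1+\fg^2$ is a Heisenberg algebra. We write $X^{(j)}$ for the component of $X$ in $\fg^j$. Since $\gamma$ is not simple, $\fg_0\subset\fg^{-1}+\fg^0+\fg^1$. Put
$$S=\{x\in G_0:\Ad(x)\fg_{-\gamma}=\fg_{-\gamma}\}.$$
Its Lie algebra is $\fs=\fg_0\cap\fg^{\le0}$.

\begin{lemma}\label{roots}
\begin{enumerate}
\item[(i)] If $\gamma=\theta$, then $S=ZAN^-$.
\item[(ii)] If $2\le\hgt\gamma<\hgt\theta$, then $S=ZA$. A long root of such a height exists unless $\fg$ is $\fsl(3,\R)$ or $\fsp(2,\R)$.
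\end{enumerate}
\end{lemma}

\begin{proof}
We always have $ZA\subset S$ and $[e,\fg_{-\gamma}]\ne0$, while $[f,\fg_{-\gamma}]=0$ only for $\gamma=\theta$. This gives (i). In case (ii) it gives $\fs=\R h$, so $S$ normalizes $A$. The Weyl element changes the sign of the nonzero eigenvalue of $h$ on $\fg_{-\gamma}$, so it is not in $S$. Hence $S=ZA$.

For $C_n$, $n\ge3$, take $\gamma=2\eps_{n-1}$, which has height $3$. For $G_2$ take the long root of height $4$. In the other types of rank at least three, take the sum of two adjacent long simple roots.
\end{proof}

In case (i) put $r=1$ and $X_1=e$. In case (ii) put $r=2$, $X_1=e$ and $X_2=f$. The $X_j$ span a complement of $\fs$ in $\fg_0$. Their components $X_j^{(1)}$ are nonzero and have distinct eigenvalues for $\ad h$. They commute, since $[e,f]=h$ has no component in $\fg^2$. So Lemma \ref{heis} applies to the $X_j^{(1)}$ and $T\in\fg_\gamma$, with suitable $Y_j\in\fg^1$. We denote the resulting form by $(\cdot,\cdot)_\gamma$ and its Hilbert space by $\cK_\gamma$.

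Put $g_t=\exp(-t\gamma^\vee)$. For $b\in S$ the limit $b^{(0)}=\lim_{t\to\infty}g_t^{-1}\iota(b)g_t$ exists. It equals $\iota(b)$ on $ZA$, and in case (i) it sends $\exp uf$ to $\exp uf^{(0)}$, which centralizes $e^{(1)}$ and $T$. Thus $b^{(0)}$ normalizes $\R T$ and the span of the $X_j^{(1)}$. Its determinant on this span is the modular function $\Delta(b)=\det\Ad(b^{-1})|_{\fs}$. By Lemma \ref{heis}(3),
$$\rho(b)=\Delta(b)^{-1/2}\pi(b^{(0)})$$
is a unitary representation of $S$ on $\cK_\gamma$.

\subsection{Decay of matrix coefficients}

\begin{proposition}\label{decay}
For smooth vectors $v,w$ there is a constant $C$ such that
$$|\langle\pi(ka_sk')v,w\rangle|\le C(1+s)e^{-2s},\qquad k,k'\in K_0,\ s\ge0 .$$
\end{proposition}

\begin{proof}
We first choose a root $\beta$ with $\hgt\beta\ge2$, and an abelian subalgebra $\fv$, spanned by root vectors, which is a nontrivial irreducible module for the subalgebra $\fsl_2(\beta)$. For $\fsp(2,\R)$ take $\beta=\eps_1+\eps_2$ and $\fv$ as in Section \ref{ranktwo}. Otherwise there are positive roots $\alpha,\alpha'$ forming a base of a closed subsystem of type $A_2$. Then take $\beta=\alpha+\alpha'$ and $\fv=\fg_\alpha+\fg_{-\alpha'}$.

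Write $\cH$ as a direct integral over $\fv^*\setminus\{0\}$ with respect to a quasi-invariant measure $\mu$. Let $U$ be the natural unitary representation of $SL(2,\R)$ on $L^2(\mu)$. It is tempered, since the orbits are locally closed and the stabilizers are amenable. Let $|v|\in L^2(\mu)$ be the pointwise norm of $v$. Then
$$|\langle\pi(\exp s\beta^\vee)v,w\rangle|\le\langle U(\exp s\beta^\vee)|v|,|w|\rangle .$$
If $v$ and $w$ are eigenvectors of the rotation generator $k_\beta\in\fsl_2(\beta)$, then $|v|$ and $|w|$ are $SO(2)$-invariant. By \cite{CHH} the right side is then at most $\|v\|\|w\|$ times Harish-Chandra's function $\Xi(\exp s\beta^\vee)=O((1+s)e^{-s})$. The eigenvalues of $k_\beta$ lie in an arithmetic progression. Expanding in eigenvectors, we obtain
$$|\langle\pi(\exp s\beta^\vee)v,w\rangle|\le C(1+s)e^{-s}\,(\|v\|+\|\pi(k_\beta)v\|)(\|w\|+\|\pi(k_\beta)w\|).$$
Now $h=(\hgt\beta)\beta^\vee+h'$, where $h'$ centralizes $\fsl_2(\beta)$. The operators $\pi(\exp sh')$ preserve the norms on the right. These norms are also bounded on the $K_0$-orbits of $v$ and $w$, because $K_0/Z$ is compact. The estimate follows.
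\end{proof}

The Haar measure of $G_0/Z$ has radial density $\sinh2s$. So the coefficients $\varphi_{v,w}(x)=\langle\pi(x)v,w\rangle$ of smooth vectors are square integrable. Hence $\pi|_{G_0}$ embeds in a multiple of $L^2(G_0,\kappa)$, and
\begin{equation}\label{mult}
\pi|_{G_0}\cong\int_0^\infty m(\lambda)\,\sigma_{i\lambda,\kappa}\,d\lambda\ \oplus\bigoplus_{\nu\in\kappa+2\Z,\ |\nu|>1}m_\nu\,\sigma_\nu
\end{equation}
with $m(\lambda),m_\nu\in\{0,1,\dots,\infty\}$. Our task is to find these numbers.

The Fourier transform
$$\widehat\varphi_{v,w}(\lambda)=\int_{G_0/Z}\varphi_{v,w}(x)\,\sigma_{i\lambda,\kappa}(x^{-1})\,dx$$
is, in the compact picture, the integral operator with kernel
\begin{equation}\label{kernel}
(k,k')\mapsto\int_\R\int_\R\varphi_{v,w}(k'a_sn_uk^{-1})\,e^{(1-i\lambda)s}\,ds\,du .
\end{equation}
Replace $\varphi_{v,w}$ here by the bi-invariant majorant of Proposition \ref{decay} and take absolute values. We get the integral of the majorant against a spherical function of size $O((1+s)e^{(|\operatorname{Im}\lambda|-1)s})$, which is finite for $|\operatorname{Im}\lambda|<1$. Therefore the kernel \eqref{kernel} is continuous in $(k,k')$ and holomorphic in $\lambda$ in that strip.

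\subsection{Concentration along a long root}

Let $\gamma$ be as in case (i) or (ii) of Lemma \ref{roots}.

\begin{proposition}\label{conc}
Let $v\in\cD$, and let $\rho_v$ be the subrepresentation of $(\rho,\cK_\gamma)$ generated by the image of $v$. If $\sigma_\nu$ is a subrepresentation of $\Pi=\Ind_S^{G_0}\rho_v$, then $m_\nu=\infty$.
\end{proposition}

\begin{proof}
For $w\in\cD$ and $t\ge0$ put $w_t=\pi(g_t)w$. Then $\pi(X)w_t=e^{jt}(\pi(X)w)_t$ for $X\in\fg^j$. We claim that for all $w,w'\in\cD$ and $M\ge0$,
\begin{equation}\label{local}
|\langle\pi(x)w_t,w'_t\rangle|\le C\,(1+e^t\dist(x,S))^{-M}
\end{equation}
uniformly for $t\ge0$ and $x$ in a compact subset of $G_0$.

Let $\xi\in\fg^*$ have kernel $\fg^{\le1}$ and satisfy $\xi(T)=1$. The Killing form identifies $\R\xi$ with $\fg_{-\gamma}$. So the smooth map $x\mapsto\xi\circ\Ad(x^{-1})|_{\fg^{\le1}}$ vanishes exactly on $S$, and its differential is injective in the directions transverse to $S$. Hence for each $x$ there is a unit vector $Y\in\fg^{\le1}$ with
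$$\Ad(x^{-1})Y=\delta T+Y',\qquad|\delta|\ge C^{-1}\dist(x,S),\qquad Y'\in\fg^{\le1},\quad|Y'|\le C .$$
Write $w=\pi(T)w''$ with $w''\in\cD$. Then
$$\delta e^{2t}\langle\pi(x)w_t,w'_t\rangle=-\langle\pi(x)w''_t,\pi(Y)w'_t\rangle-\langle\pi(x)\pi(Y')w''_t,w'_t\rangle .$$
Expand $Y$ and $Y'$ in a homogeneous basis of $\fg^{\le1}$. The right side becomes a combination, with coefficients $O(e^t)$, of expressions of the original form for finitely many fixed pairs in $\cD$. Each such step gains a factor $(e^t\dist(x,S))^{-1}$, and \eqref{local} follows by induction.

Next we show that for $F\in C_c^\infty(G_0)$,
\begin{equation}\label{limit}
\lim_{t\to\infty}e^{rt}\langle\pi(F)v_t,v_t\rangle=\int_SF(b)\,\Delta(b)^{-1/2}\,(\rho(b)v,v)_\gamma\,db ,
\end{equation}
where $db$ is a left Haar measure. By \eqref{local} the complement of a neighborhood of $S$ contributes nothing. Near $S$ use the coordinates
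$$x=b\prod_j\exp(e^{-t}u_jX_j),\qquad b\in S,\ u\in\R^r .$$
Then $e^{rt}dx$ tends to $db\,du$, and $g_t^{-1}\iota(x)g_t$ tends to $b^{(0)}\exp(u\cdot X^{(1)})$. By \eqref{local} the integrand is $O((1+|u|)^{-M})$. Dominated convergence gives the limit
$$\int_SF(b)\,(v,\pi(b^{(0)})^{-1}v)_\gamma\,db,$$
which is the right side of \eqref{limit}.

By Blattner's theorem \cite{Bl}, this right side is a positive definite measure whose Gelfand--Naimark--Segal representation is $\Pi$. That is, there is an equivariant map $\Phi$ from $C_c^\infty(G_0)$ onto a dense subspace of $\Pi$ such that $\langle\Phi F,\Phi F'\rangle$ is the value of the measure on $F'^**F$. Fix $F$ and put $\zeta_t=e^{rt/2}\pi(F)v_t$. By \eqref{limit}, $\|\zeta_t\|\to\|\Phi F\|$ and
$$\langle\pi(p)\zeta_t,\zeta_t\rangle\to\langle\Pi(p)\Phi F,\Phi F\rangle$$
for $p\in C_c^\infty(G_0)$. By density the same holds for all $p\in C^*(G_0)$.

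Write $v=\pi(T)v'$ with $v'\in\cD$. Then $v_t=e^{-2t}\pi(T)v'_t$, so $\langle v_t,w\rangle=O(e^{-2t})$ for every smooth vector $w$. Since $r\le2$ and $\zeta_t$ is bounded, $\zeta_t\to0$ weakly.

Now take $p=p_\nu$ from Section \ref{sl2}(c). By assumption $\Pi(p_\nu)\neq0$, so the limit above is nonzero for some $F$. Hence $\pi(p_\nu)$ is not compact. By \eqref{mult} it is a projection of rank $m_\nu$, and so $m_\nu=\infty$.
\end{proof}

\section{The complete decomposition of $(\pi,G)$ under $G_0$}

\subsection{The irreducible decomposition}

For $\fsp(2,\R)$ we use the principal triple of \cite{Zh}. It satisfies
\begin{equation}\label{triple}
H=\diag(3,-1,-3,1),\qquad E^++E^-=\begin{bmatrix}0&B\\B&0\end{bmatrix},\qquad B=\begin{bmatrix}0&\sqrt3\\\sqrt3&2\end{bmatrix}.
\end{equation}

\begin{theorem}\label{main}
Let $\fg$ be split and simple of rank at least two. Let $\pi$ be a nontrivial irreducible unitary representation of $G$, with weights in $\kappa+2\Z$. Then
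\begin{equation}\label{reg}
\pi|_{G_0}\cong L^2(G_0,\kappa),
\end{equation}
except in the following cases.

\emph{(1)} $\fg=\fsl(3,\R)$ and $\pi$ is small, with lowest spin $j_0\in\{0,\frac12,1\}$. Then
$$\pi|_{G_0}\cong2\int_0^\infty\sigma_{i\lambda,2j_0}\,d\lambda\ \oplus\bigoplus_{\nu\in2j_0+4\Z,\ \nu>1}(\sigma_\nu\oplus\sigma_{-\nu}).$$

\emph{(2)} $\fg=\fsp(2,\R)$ and $\pi$ or its dual is $L(l)$. Put $d=l_1-3l_2$. If $L(l)$ is not metaplectic, then
$$L(l)|_{G_0}\cong\infty\int_0^\infty\sigma_{i\lambda,d}\,d\lambda\ \oplus\bigoplus_{\nu\in d+2\Z,\ \nu<-1}\infty\,\sigma_\nu\ \oplus\bigoplus_{k\ge0,\ d-2k>1}p(k)\,\sigma_{d-2k}.$$
Here $p(k)$ is the number of partitions of $k$ into at most three parts if $l_2\ne1$, and into at most two parts if $l_2=1$. In the metaplectic case,
$$\Lambda^+|_{G_0}\cong\int_0^\infty\sigma_{i\lambda,1}\,d\lambda\oplus\bigoplus_{k\ge1}\sigma_{-6k-1},\qquad
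\Lambda^-|_{G_0}\cong\int_0^\infty\sigma_{i\lambda,0}\,d\lambda\oplus\bigoplus_{k\ge0}\sigma_{-6k-4}.$$
\end{theorem}

\begin{remark}
The last two formulas are the main theorem of \cite{Zh}, which we quote and do not reprove. Passing to the dual changes the signs of all weights. In each exceptional case some multiplicities are finite, so \eqref{reg} holds if and only if $\pi$ is not in (1) or (2).
\end{remark}

The proof is divided into five lemmas.

\subsection{The continuous spectrum}

\begin{lemma}\label{cont}
Suppose that $\fg\ne\fsl(3,\R)$, and that $\pi$ is not a metaplectic representation of $\fsp(2,\R)$. Then $m(\lambda)=\infty$ for almost all $\lambda$.
\end{lemma}

\begin{proof}
Choose a simple root $\alpha$ such that $\theta-\alpha$ is a root, and $0\ne Y\in\fg_{\theta-\alpha}$. Then $T=[e,Y]$ spans $\fg_\theta$, and $e,Y,T$ span a Heisenberg algebra. Apply Lemma \ref{heis} with $r=1$ and $X_1=e$. We obtain a form $(\cdot,\cdot)_e$, a Hilbert space $\cK$, and a unitary action $\rho(a_s)=e^{-s}\pi(a_s)$ of $A$ on $\cK$.

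This action dilates the injective operator $c$. By the representation theory of the $ax+b$ group,
$$\cK\cong L^2(\R_+;M_+)\oplus L^2(\R_-;M_-),$$
where $c$ is multiplication by the variable and $A$ acts by dilations. So as a representation of $A$, the space $\cK$ is $L^2(A)\otimes M$ with $M=M_+\oplus M_-$.

We first prove that $m(\lambda)\ge\dim M$ almost everywhere. Write \eqref{mult} with respect to the Plancherel measure, so that a vector $v$ has components $v_\lambda\in\sigma_{i\lambda,\kappa}\otimes\C^{m(\lambda)}$. Fix a sequence in $\cD$ which is dense in $\cK$. By Fourier inversion, for almost all $\lambda$, all $v,w$ in the sequence and all $\xi\in\sigma_{i\lambda,\kappa}$,
$$\langle\widehat\varphi_{v,w}(\lambda)\xi,\xi\rangle=\big\langle\langle v_\lambda,\xi\rangle,\langle w_\lambda,\xi\rangle\big\rangle_{\C^{m(\lambda)}} .$$
As a matrix indexed by $(v,w)$, this has rank at most $m(\lambda)$. Let $\xi$ approach the delta function at the identity of $K_0/Z$. Since \eqref{kernel} is continuous, the matrix
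$$J_\lambda(v,w)=\iint\varphi_{v,w}(a_sn_u)e^{(1-i\lambda)s}\,ds\,du=\int_\R(\rho(a_s)v,w)_e\,e^{-i\lambda s}\,ds$$
also has rank at most $m(\lambda)$. On the other hand, up to a constant, $J_\lambda(v,w)$ is the inner product in $M$ of the Fourier transforms at $\lambda$ of $v,w\in L^2(A)\otimes M$. For almost all $\lambda$ the transforms of our dense sequence span a dense subspace of $M$. So $J_\lambda$ has rank $\dim M$, and $m(\lambda)\ge\dim M$.

It remains to show that $\dim M=\infty$. Take the Fourier transform in $y$ in Lemma \ref{heis}(1), with dual variable $\eta$. The commuting operators $\pi(Y)$ and $\pi(T)$ become multiplication by $-ic\eta$ and $ic$. So their joint spectral multiplicity is at most $\dim M$.

Suppose $\fg\ne\fsp(2,\R)$. In the grading by $\theta^\vee$ we have $Y\in\fg^1$ and $\dim\fg^1=2h^\vee-4\ge4$, where $h^\vee$ is the dual Coxeter number. So $\fg^1$ contains a symplectic plane commuting with $Y$. This plane generates a Heisenberg group which commutes with $Y$ and $T$, and whose center has no fixed vectors. All its irreducible constituents in $\cH$ are infinite dimensional, so the joint multiplicity is infinite.

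Suppose $\fg=\fsp(2,\R)$. Then $Y$, $T$ and $\fg_{2\eps_2}$ span a conjugate of $\fv$. By Lemma \ref{rank} their joint spectral measure is absolutely continuous on $\R^3$. So the pair $\pi(Y),\pi(T)$ again has infinite multiplicity.
\end{proof}

\subsection{The discrete spectrum}

Below, $\nu$ always satisfies $\nu\in\kappa+2\Z$ and $|\nu|>1$.

\begin{lemma}\label{disc}
\begin{enumerate}
\item If $\fg$ is neither $\fsl(3,\R)$ nor $\fsp(2,\R)$, then $m_\nu=\infty$ for all $\nu$.
\item Let $\fg=\fsp(2,\R)$ and let $\pi$ be not metaplectic. Then $m_\nu=\infty$ for all positive $\nu$ or for all negative $\nu$. If neither $\pi$ nor its dual is an $L(l)$, then $m_\nu=\infty$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\gamma$ as in Lemma \ref{roots}(ii), and $v\in\cD$ with $(v,v)_\gamma>0$. The group $A$ dilates $c$, and the spectrum of $v$ is compact in $\R\setminus\{0\}$. So the nonzero continuous function $s\mapsto(\rho(a_s)v,v)_\gamma$ has compact support. Its Fourier transform is entire, and hence nonzero almost everywhere. Therefore $\rho_v\cong\chi\otimes L^2(A)$, and $\Ind_{ZA}^{G_0}\rho_v\cong L^2(G_0,\kappa)$. Now apply Proposition \ref{conc}.

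(2) Take $\gamma=\theta=2\eps_1$. Then $T$, $e^{(1)}$ and $f^{(0)}$ span $\fv$. Up to nonzero real factors they correspond to the coordinates $c,x,y$. Consider the open sets
$$\Omega_\pm=\{c\ne0,\ \pm(y-x^2/c)>0\}\subset\fv^* .$$
By Lemma \ref{rank} the spectral measure is equivalent to Lebesgue measure on a union of open orbits. So it charges at least one of $\Omega_\pm$. If neither $\pi$ nor its dual is an $L(l)$, this union contains the indefinite orbit or both definite orbits. In that case both sets are charged.

Suppose that $\Omega_+$ is charged. Applying a function in $C_c^\infty(\Omega_+)$ to a smooth vector, we find $0\ne v\in\cD$ with compact spectrum in $\Omega_+$. In Lemma \ref{heis} we may take $Y_1\in\fg_{\eps_1+\eps_2}$. The group $\exp\R Y_1$ acts by
$$(c,x,y)\mapsto(c,\,x+\eta c,\,y+2\eta x+\eta^2c),$$
and preserves $\Omega_+$. So by Lemma \ref{heis}(2) we may assume $(v,v)_\gamma>0$.

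The spectrum of $v$ meets $\{x=0\}$ in a compact subset of $\{y>0\}$. Let $\phi\in C_c^\infty(\R_+)$ equal $1$ near the values of $y$ on this subset. Then the spectrum of $v-\phi(y)v$ misses $\{x=0\}$, so this vector is zero in $\cK_\gamma$. Hence the spectrum of $N^-$ in $\rho_v$ is carried by the open half line $y>0$. It follows that $\rho_v$ is a nonzero multiple of $\Ind_{ZN^-}^S(\chi\otimes\psi)$, with $\psi$ in this half line.

By induction in stages, Section \ref{sl2}(b) and Proposition \ref{conc}, we get $m_\nu=\infty$ for all $\nu$ of one sign. If $\Omega_-$ is charged, the same argument gives $\bar\psi$, and so the other sign.
\end{proof}

\subsection{Highest weight representations of $Sp(2,\R)$}

\begin{lemma}\label{hol}
Let $\pi=L(l)$ be not metaplectic, and let $d$ and $p(k)$ be as in Theorem \ref{main}. If $\nu=d-2k>1$, then $m_\nu=p(k)$ for $k\ge0$, and $m_\nu=0$ for $k<0$.
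\end{lemma}

\begin{proof}
By \eqref{triple} the coordinates $z_{11},z_{12},z_{22}$ have the weights $-6,-2,2$. The constants in $\cP_l$ have the weights $d-4j$, $0\le j\le l_1-l_2$. Put
$$n_i=\#\{(j,j')\in\Z_{\ge0}^2:6i+4j+2j'=2k\},\qquad n=\sum_{i\ge0}n_i .$$
Then $n$ is the number of partitions of $k$ into at most three parts. The condition $j\le l_1-l_2$ holds automatically here, because $\nu>0$. We show that $m_\nu=\dim(V_l/E^+V_l)_\nu$, where the subscript denotes the weight space.

\emph{Step 1: the cokernels of $E^+$.} The operator $E^+$ is the sum of a long root vector $R$, which raises the degree and has the same torus weight as $z_{22}$, and of a root vector which lowers the degree.

The operator $R$ is injective on each composition factor $W$ of $\cP_l$. Otherwise $R$ would be locally nilpotent on $W$, and so would be its $U(2)$-conjugates. These span all the commuting degree-raising root vectors, so $W$ would be finite dimensional. This is impossible, since the central element $\diag(1,1,-1,-1)$ of $\fk^{\C}$ has only negative eigenvalues on $\cP_l$.

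Hence $R$ and $E^+$ are injective on $\cP_l$, $V_l$ and $\cP_l/V_l$. This has two consequences. First, $V_l/E^+V_l$ embeds in $\cP_l/E^+\cP_l$. Second, by filtering by degree, the cokernels of $E^+$ and $R$ have the same weight multiplicities. In particular $\cP_l/E^+\cP_l$ has the weight multiplicities of $\C[z_{11},z_{12}]\otimes\tau_l$, so
\begin{equation}\label{count}
\dim(\cP_l/E^+\cP_l)_\nu=n .
\end{equation}

\emph{Step 2: the projection.} For $g\in K_0a_sK_0$ and $z$ in a compact subset of the Siegel disc, the singular values of $J(g,z)$ are comparable to $e^{3s}$ and $e^s$. Thus for $F\in\cP_l$,
\begin{equation}\label{polydecay}
|\pi_l(g)F(z)|\le Ce^{-(3l_2+l_1)s}\le Ce^{-2s}.
\end{equation}
So the integral
$$PF=\int_{G_0/Z}\overline{c_\nu(g)}\,\pi_l(g)F\,dg$$
converges to a holomorphic function. The operator $P$ kills the weights other than $\nu$. It also kills $E^+\cP_l$, by an integration by parts. On $V_l$ it is a nonzero multiple of $\pi(p_\nu)$, so $m_\nu=\dim PV_l$. We shall prove that
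\begin{equation}\label{lower}
\dim P\cP_l\ge n .
\end{equation}
By \eqref{count}, $P$ is then injective on $(\cP_l/E^+\cP_l)_\nu$. Hence it is injective on the subspace $(V_l/E^+V_l)_\nu$, which is what we want.

\emph{Step 3: restriction to the orbit of $0$.} We have $\exp(s(E^++E^-))\,0=\tanh(sB)$, and $B$ has the eigenvalues $3$ and $-1$. Therefore $G_0\cdot0\cong G_0/K_0$ is the disc
$$z(w)=\frac1{1+3|w|^2}\begin{bmatrix}-2w^3&\sqrt3\,w(1+|w|^2)\\\sqrt3\,w(1+|w|^2)&2\bar w\end{bmatrix},\qquad|w|<1 .$$
On it $z_{12}z_{22}=2\sqrt3\,t(1+t)/(1+3t)^2$, where $t=|w|^2$. This is strictly increasing for $0\le t\le1$. So the uniform closure of the polynomials in $z_{12},z_{22}$ contains all continuous functions of $t$. It then contains $w$ and $\bar w$, and hence all continuous functions on the closed disc.

Put $\operatorname{res}F(g)=(\pi_l(g^{-1})F)(0)$ for $g\in G_0$. This map is equivariant, and by \eqref{polydecay} it sends $\cP_l$ into $\Ind_{K_0}^{G_0}\tau_l$. The image is stable under multiplication by polynomials, and the constants span every fiber. So the image is dense. By Section \ref{sl2}(a), $\sigma_\nu$ occurs $n_0$ times in the induced representation. Since $\operatorname{res}$ commutes with $P$, we get $\dim\operatorname{res}(P\cP_l)=n_0$.

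Replacing $l$ by $l+(3i,3i)$ lowers all weights by $6i$. The same argument therefore gives $n_i$ polynomials $F_{ij}\in\cP_{l+(3i,3i)}$ such that the functions $PF_{ij}$ have linearly independent restrictions to the disc.

\emph{Step 4: the normal direction.} As an $SL(2,\C)$-module, the primitive part of $\Lambda^2\C^4$ is the space of binary quartics. The Pl\"ucker vectors of the Lagrangian planes form the cone on which the quadratic invariant vanishes. The cubic invariant does not vanish identically on this cone. Evaluating it on the Pl\"ucker vector of $\left[\begin{smallmatrix}z\\1\end{smallmatrix}\right]$ gives a polynomial $Q\neq0$ with
$$Q(gz)=\det J(g,z)^{-3}Q(z),\qquad g\in G_0 .$$
Taking $g\in K_0$ shows that $Q(0)=0$, so $Q$ vanishes on the disc. Multiplication by $Q^i$ intertwines $\pi_{l+(3i,3i)}$ and $\pi_l$ as representations of $G_0$. Hence $P(Q^iF_{ij})=Q^iPF_{ij}$.

These $n$ functions are linearly independent. Indeed, divide a nontrivial relation by the lowest power of $Q$ occurring in it and restrict to the disc; this contradicts Step 3. So \eqref{lower} holds.

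\emph{Step 5: the count.} If $V_l=\cP_l$, then $m_\nu=n=p(k)$. (If moreover $l_2=1$, then $d<0$, so $k<0$ and $n=0$.) Otherwise $l=(m+1,1)$, $d=m-2$, and in \eqref{ladder} the operator $R$ is a multiple of $u_2v_2$. The constant has the weight $-2$, the variables $u_1,v_1$ have the weight $-3$, and $u_2,v_2$ have the weight $1$.

We count the monomials of weight $\nu$ not divisible by $u_2v_2$. Those without $u_2$ have negative weight. Those without $v_2$ are $u_1^iu_2^{m+j-i}v_1^j$, of weight $d-4i-2j$; the exponent of $u_2$ is automatically nonnegative when this weight is positive. So $m_\nu$ is the number of solutions of $2i+j=k$, which is the number of partitions of $k$ into at most two parts.
\end{proof}

\subsection{Representations of $SL(3,\R)$}

\begin{lemma}\label{induced}
Theorem \ref{main} holds if $\fg=\fsl(3,\R)$ and $\pi$ is unitarily induced from an irreducible representation $\tau$ of the Levi factor of a maximal parabolic subgroup.
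\end{lemma}

\begin{proof}
The flag manifold is the projective plane, on which $G_0$ acts through $SO_0(2,1)$. There are two open orbits, and their complement is a conic. One of them is $G_0/K_0$, so $\pi|_{G_0}$ contains $\Ind_{K_0}^{G_0}\tau$. Here $K_0$ acts through the rotation subgroup of the Levi factor.

Suppose that $\tau$ is infinite dimensional. Then it has infinitely many weights. They are symmetric about $0$, since the Levi factor contains a reflection. By Section \ref{sl2}(a), all multiplicities in \eqref{mult} are infinite.

Otherwise $\tau$ is a character, of parity $\eps=j_0$. Then $\pi|_{G_0}$ is the sum of $L^2(G_0/K_0)\cong\int_0^\infty\sigma_{i\lambda,0}\,d\lambda$ and of the space of $L^2$-functions of parity $\eps$ on the hyperboloid $x_1^2+x_2^2-x_3^2=1$. By the Plancherel theorem for the hyperboloid \cite{Mol}, the latter space is
$$\int_0^\infty\sigma_{i\lambda,0}\,d\lambda\ \oplus\bigoplus_{k\ge1,\ k\equiv\eps\ (2)}(\sigma_{2k}\oplus\sigma_{-2k}),$$
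the extreme weight vectors being $(x_1\pm ix_2)^{-k}$. This gives the formula in Theorem \ref{main}(1).
\end{proof}

\begin{lemma}\label{torasso}
Theorem \ref{main}(1) holds for Torasso's representation.
\end{lemma}

\begin{proof}
Let $V$ be the space of $SU(2)$-finite vectors. It has an orthonormal basis $e_{j,\mu}$, where $j\in\frac12+2\Z_{\ge0}$ and $\mu=-j,\dots,j$, and $e_{j,\mu}$ has the weight $2\mu$. The operators $E^\pm$ are the components $\pm1$ of a tensor operator of spin $2$, and $(E^+)^*=-E^-$. By the Wigner--Eckart theorem there are $\alpha_j,\beta_j\ge0$ with
\begin{align*}
|\langle E^\pm e_{j,\mu},e_{j+2,\mu\pm1}\rangle|^2&=\alpha_j\,q(j,\pm\mu),\\
|\langle E^\pm e_{j,\mu},e_{j,\mu\pm1}\rangle|^2&=\beta_j\,(2\mu\pm1)^2(j\mp\mu)(j\pm\mu+1),
\end{align*}
where $q(j,\mu)=(j-\mu+1)(j+\mu+1)(j+\mu+2)(j+\mu+3)$. The components from $j$ to $j-2$ are determined by adjointness.

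The relation $[E^+,E^-]=H$ gives $\|E^+e_{j,\mu}\|^2-\|E^-e_{j,\mu}\|^2=2\mu$. After division by $2\mu$ this reads
$$(2j+5)((j+1)^2-\mu^2)\alpha_j+(4j^2+4j-1-8\mu^2)\beta_j=1+(2j-3)(j^2-\mu^2)\alpha_{j-2}.$$
For $j=\frac12$ the terms with $\beta_j$ and $\alpha_{j-2}$ are absent, and $\alpha_{1/2}=\frac1{12}$. For $j\ge\frac52$ we compare the coefficients of $1$ and $\mu^2$. This determines $\alpha_j$ and $\beta_j$ from $\alpha_{j-2}$, since $8(j+1)^2\ne4j^2+4j-1$. By induction,
$$\alpha_j=\frac1{(2j+1)(2j+5)},\qquad\beta_j=0 .$$
Thus $E^\pm$ change $j$ by $2$ or $-2$.

Let $\nu=2\mu>1$. The space $V$ is dense in the $G_0$-smooth vectors \cite{Po}. So $m_\nu$ is the dimension of the space of vectors $v=\sum_{j\ge\mu}v_je_{j,\mu}\in\cH$ orthogonal to $E^+V$. Orthogonality to $E^+e_{j,\mu-1}$, $j\ge\mu-1$, is a linear relation between $v_{j+2}$ and $v_{j-2}$, in which $v_{j+2}$ has a nonzero coefficient.

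If $\mu-1\in\frac12+2\Z$, the first two relations give $v_{\mu+1}=v_{\mu+3}=0$, and so $v=0$. If $\mu\in\frac12+2\Z$, the first relation gives $v_{\mu+2}=0$ and $v_\mu$ is free. So up to a scalar there is one formal solution. It is supported on $j\in\mu+4\Z_{\ge0}$, and
$$\frac{|v_{j+2}|^2}{|v_{j-2}|^2}=\frac{\alpha_{j-2}\,q(j-2,-\mu)}{\alpha_j\,q(j,\mu-1)}=1-\frac{4\mu+2}j+O(j^{-2}).$$
Hence $|v_j|^2\asymp j^{-\mu-1/2}$ on the support, which is summable because $\mu>\frac12$. Thus $m_\nu=1$ for $\nu=5,9,13,\dots$, and $m_\nu=0$ for the other positive $\nu$. The same computation gives $m_{-\nu}=m_\nu$.

For the continuous spectrum consider the weight $1$. It occurs once in each $\sigma_{i\lambda,1}$ and in no discrete series. On the vectors $e_{j,1/2}$ the operator $E^+E^-$ has diagonal entries and nonzero entries linking $j$ with $j\pm4$, and no others. So the $\fg_0$-modules generated by $e_{1/2,1/2}$ and $e_{5/2,1/2}$ are orthogonal, and together they contain all the $e_{j,1/2}$.

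These modules consist of analytic vectors, so their closures are $G_0$-invariant. Each closure is generated by one vector of weight $1$. It is therefore a multiplicity free integral of principal series. By \eqref{kernel} its spectral density with respect to the Plancherel measure is a nonzero real analytic function of $\lambda$, and so is positive almost everywhere. Hence $m(\lambda)=2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{planch} and \eqref{mult}, the isomorphism \eqref{reg} means that all multiplicities are infinite. If $\fg$ is neither $\fsl(3,\R)$ nor $\fsp(2,\R)$, this follows from Lemmas \ref{cont} and \ref{disc}. The same lemmas apply to $\fsp(2,\R)$ when neither $\pi$ nor its dual is an $L(l)$.

Let $\pi=L(l)$ be not metaplectic. Lemma \ref{cont} gives the continuous part, and Lemma \ref{hol} gives $m_\nu$ for $\nu>1$. These numbers are finite, so Lemma \ref{disc}(2) forces $m_\nu=\infty$ for $\nu<-1$. The metaplectic case is \cite{Zh}.

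Finally, for $\fsl(3,\R)$ the classification in Section \ref{ranktwo} reduces the theorem to Lemmas \ref{induced} and \ref{torasso}.
\end{proof}

In the Fock model of the metaplectic representation $\Lambda$ of $Sp(n,\R)$, the constants have the weight $-n/2$ and each coordinate changes the weight by an odd integer \cite{Zh}. So $\kappa=-n/2$ for the even part and $\kappa=1-n/2$ for the odd part. We obtain the following.

\begin{corollary}\label{meta}
For every $n\ge3$, the metaplectic representation of $Sp(n,\R)$ decomposes under the principal subgroup as
$$\Lambda|_{G_0}\cong\infty\int_0^\infty(\sigma_{i\lambda,-n/2}\oplus\sigma_{i\lambda,1-n/2})\,d\lambda\ \oplus\bigoplus_{\nu\in\frac n2+\Z,\ |\nu|>1}\infty\,\sigma_\nu .$$
For even $n$ this is the regular representation of $SL(2,\R)$. For odd $n$ it is the genuine part of the regular representation of the double cover of $SL(2,\R)$.
\end{corollary}

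\begin{remark}
Theorem \ref{main} also answers the question of \cite{Zh} on minimal representations. For $G_2$, and for every split group of rank at least three, their restrictions are given by \eqref{reg}. For $SL(3,\R)$ they are given by case (1).
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl} R.~J. Blattner, \emph{Positive definite measures}, Proc. Amer. Math. Soc. 14 (1963), 423--428.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem{DGV} M. Duflo, E. Galina and J.~A. Vargas, \emph{Square integrable representations of reductive Lie groups with admissible restriction to $SL_2(\R)$}, J. Lie Theory 27 (2017), 1033--1056.

\bibitem{EHW} T. Enright, R. Howe and N. Wallach, \emph{A classification of unitary highest weight modules}, in Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 97--143.

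\bibitem{HHO} B. Harris, H. He and G. \'Olafsson, \emph{Wave front sets of reductive Lie group representations}, Duke Math. J. 165 (2016), 793--846.

\bibitem{Ho} R. Howe, \emph{On a notion of rank for unitary representations of the classical groups}, in Harmonic analysis and group representations, Liguori, Naples, 1982, 223--331.

\bibitem{HT} R. Howe and E.-C. Tan, \emph{Non-abelian harmonic analysis}, Springer, 1992.

\bibitem{Hu} J.-S. Huang, \emph{The unitary dual of the universal covering group of $GL(n,\R)$}, Duke Math. J. 61 (1990), 705--745.

\bibitem{JV} H.~P. Jakobsen and M. Vergne, \emph{Restrictions and expansions of holomorphic representations}, J. Funct. Anal. 34 (1979), 29--53.

\bibitem{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978), 1--47.

\bibitem{Ki} M. Kitagawa, \emph{Uniformly bounded multiplicities, polynomial identities and coisotropic actions}, arXiv:2109.05555.

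\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{Mol} V.~F. Molchanov, \emph{Harmonic analysis on a hyperboloid of one sheet}, Soviet Math. Dokl. 7 (1966), 1553--1556.

\bibitem{Mo} C.~C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. 86 (1980), 155--169.

\bibitem{NV} P.~D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021), 1--209.

\bibitem{Po} N.~S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. 9 (1972), 87--120.

\bibitem{Pu} L. Puk\'anszky, \emph{The Plancherel formula for the universal covering group of $SL(R,2)$}, Math. Ann. 156 (1964), 96--143.

\bibitem{RS} J. Rawnsley and S. Sternberg, \emph{On representations associated to the minimal nilpotent coadjoint orbit of $SL(3,\R)$}, Amer. J. Math. 104 (1982), 1153--1180.

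\bibitem{Re} J. Repka, \emph{Tensor products of holomorphic discrete series representations}, Canad. J. Math. 31 (1979), 836--844.

\bibitem{Si} Dj. \v Sija\v cki, \emph{The unitary irreducible representations of $\overline{SL}(3,R)$}, J. Math. Phys. 16 (1975), 298--311.

\bibitem{To} P. Torasso, \emph{Quantification g\'eom\'etrique, op\'erateurs d'entrelacement et repr\'esentations unitaires de $\widetilde{SL}_3(\R)$}, Acta Math. 150 (1983), 153--242.

\bibitem{Vo} D.~A. Vogan, \emph{The unitary dual of $GL(n)$ over an archimedean field}, Invent. Math. 83 (1986), 449--505.

\bibitem{Zh} G. Zhang, \emph{Branching of metaplectic representation of $Sp(2,\R)$ under its principal $SL(2,\R)$-subgroup}, Represent. Theory 26 (2022), 498--514; arXiv:2105.05604.

\end{thebibliography}

\end{document}
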